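\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\hU}{\widehat U}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Linear stability of the F/NS5 and D1/D5\\[2mm] bubbles of nothing}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine exactly when the static F/NS5 and D1/D5 Kaluza-Klein bubbles, the proposed endpoints of closed string tachyon condensation on two-charge black branes, are linearly stable in type IIB supergravity. All bosonic fields in ten dimensions are perturbed, and no symmetry is assumed. Two conditions are together necessary and sufficient. The first, $\operatorname{sech}2\theta_1+\operatorname{sech}2\theta_5\le1$, was previously obtained along a one-parameter family of initial data. The second is that the four-torus admits no nonzero momentum below a critical value $p_c$. We characterize $p_c$ variationally and show that $p_c\rho_0\cosh^2\theta_5$ lies between $1/3$ and $2$ and tends to $1$ at large $\theta_5$. If both conditions hold, the conserved energy is non-negative and there is no growing mode. If either fails, some perturbation grows exponentially. Near extremality, stability requires the torus to be shorter than $L\sqrt{Q_5/Q_1}$, where $L$ is the length of the Kaluza-Klein circle.
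\end{abstract}

\section{Introduction}

Horowitz \cite{Hor} proposed that winding tachyons can turn a charged black string into a Kaluza-Klein (KK) bubble of nothing \cite{Wit}. When both string and fivebrane charges are present the bubble can be static, and it is then a candidate endpoint of Hawking evaporation. For equal charges he found that the smaller of the two static bubbles locally minimizes the mass within a family of time symmetric initial data. Lu, Roy, Wang and Wu \cite{LRWW} extended this to unequal charges and a non-trivial dilaton, and concluded that the small F/NS5 and D1/D5 bubbles are stable. Their interpretation of the transition from black brane to bubble rests on that conclusion.

At fixed charges and circle length these families have a single parameter, so they test one direction in the space of perturbations. Stability against all perturbations was expected in \cite{Hor} on heuristic grounds. Double Wick rotation relates growing modes of the bubble to Gregory-Laflamme threshold modes \cite{GL}, which should be absent when the specific heat is positive \cite{GM,Reall}, and momentum on the circle was presumed harmless.

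The most detailed later results known to us concern the analogous bubbles of five dimensional Einstein-Maxwell theory \cite{SM}, now called topological stars. Their spherical threshold is known \cite{Miy,Bena}. At zero KK momentum there is numerical evidence for non-radial stability \cite{Bena,DMP} and a proof in the odd parity sector \cite{GG}. Nonzero KK momentum is listed as open in \cite{DMP}.

In this paper we solve the linear problem for the F/NS5 and D1/D5 bubbles in ten dimensions, with arbitrary charges, arbitrary harmonics on $S^3$, and arbitrary momenta on the circle and the torus. The criterion of \cite{LRWW} turns out to be exact for perturbations that are uniform on the torus. It is not sufficient in ten dimensions: \emph{every} one of these bubbles is unstable on a large enough torus, and we find the critical size. This second instability is the bubble counterpart of the instability of smeared black branes \cite{BR,RW,HNO}.

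We use the canonical energy \cite{HW,Keir}. The main step is to trade the Hamiltonian constraint for a maximization over the radial lapse. Polar slicing \cite{BP}, applied along space directions instead of time, then shows that momenta cannot lower the energy. An off-shell form of the usual charging transformation \cite{HS} removes the charges, and the remaining problems can be treated by hand.

\section{The bubble solutions and their energy}

In this section we recall the solutions, state the result and fix notation. The F/NS5 bubble in the string frame is \cite{Hor,LRWW}
\begin{align}
ds^2&=G_1^{-1}(-dt^2+f\,dy^2)+G_5\Big(\frac{d\rho^2}{f}+\rho^2d\Omega_3^2\Big)+\sum_{a=1}^4(dz^a)^2,\nonumber\\
e^{2\Phi}&=G_5/G_1,\qquad H_{(10)}=Q_5\vol(S^3)+dt\wedge d(\psi\,dy),\label{bubble}
\end{align}
where $\theta_1,\theta_5>0$ and
\[
f=1-\frac{\rho_0^2}{\rho^2},\quad G_i=1+\frac{\rho_0^2\sinh^2\theta_i}{\rho^2},\quad Q_i=\rho_0^2\sinh2\theta_i,\quad \psi=\frac{f\tanh\theta_1}{G_1}.
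\]
The coordinate $y$ has period $L=2\pi\rho_0\cosh\theta_1\cosh\theta_5$, so that space is the smooth manifold $\Sigma=\mathbb R^2\times S^3\times T^4$. The torus is any flat torus, and $p_{\min}$ is the length of its shortest nonzero momentum vector. We put $\kappa_i=\operatorname{sech}2\theta_i$.

Perturbations are smooth on $\Sigma$ and, with all their derivatives, fall off faster than any power of $\rho$. They therefore preserve the charges and the asymptotic moduli. A growing mode is such a perturbation proportional to $e^{\Gamma t}$ with $\operatorname{Re}\Gamma>0$.

\medskip
\noindent{\bf Theorem.} \emph{Let $p_c(\rho_0,\theta_5)$ be defined by \eqref{pc} below. If
\begin{equation}\label{main}
\kappa_1+\kappa_5\le1\qquad\text{and}\qquad p_{\min}\ge p_c,
\end{equation}
then every bosonic perturbation of \eqref{bubble} solving the linearized type IIB equations has non-negative conserved energy, and every growing mode is pure gauge. If either condition fails, there is a linearized solution on which a gauge invariant quadratic quantity grows exponentially. Moreover
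\begin{equation}\label{bounds}
\tfrac13\le p_c\,\rho_0\cosh^2\theta_5\le2,\qquad \lim_{\theta_5\to\infty}p_c\,\rho_0\cosh^2\theta_5=1 .
\end{equation}
The same statements hold for the D1/D5 bubble.}
\medskip

The RR fields vanish in \eqref{bubble} and decouple at linear order, so we postpone them to section 4. NSNS initial data consist of the metric $g$, its extrinsic curvature $K$, the dilaton and its normal derivative $\Phi_\perp$, and two closed forms. These are the pullback $H$ of $H_{(10)}$ and the pullback $J$ of $e^{-2\Phi}*H_{(10)}$. In the background $J=Q_1\vol(S^3\times T^4)$. With lapse $N$, the Hamiltonian is, up to surface terms,
\begin{gather}
\int N\sqrt g\,e^{-2\Phi}\big[|K|^2-(\tr K-2\Phi_\perp)^2\big]+I,\qquad I=\int N\cC,\nonumber\\
\cC=\sqrt g\Big[e^{-2\Phi}\big(-R-4\Delta\Phi+4|\nabla\Phi|^2+\tfrac12|H|^2\big)+\tfrac12e^{2\Phi}|J|^2\Big].
\end{gather}
The bubble is a critical point of $I$ under variations $X=(\delta g,\delta\Phi,\delta N,\delta H,\delta J)$ with $\delta H$ and $\delta J$ exact. Let $U(X)$ be the second order term of $I$. The canonical energy is
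\begin{equation}\label{energy}
\cE=\int N\sqrt g\,e^{-2\Phi}\big[|K|^2-(\tr K-2\Phi_\perp)^2\big]+U(X).
\end{equation}
It is the Hamiltonian of the linearized theory. On data obeying the linearized constraints, which include $\delta\cC=0$, it is gauge invariant and conserved \cite{HW,Keir}. The form $U$ is invariant under linearized diffeomorphisms of $\Sigma$ even without the constraints. It is continuous in the norm which measures $\delta H$, $\delta J$ and the gradients of the other fields in $L^2$. We call this the energy norm.

Write $N=e^\nu$ and $e^\varphi=Ne^{-2\Phi}$. Consider a foliation of $\Sigma$ with lapse $\ell$, shift $\beta$, leaf metric $\gamma$, second fundamental form $k$ and unit normal derivative $\partial_\perp$. The Gauss equation gives, up to total derivatives,
\begin{align}
I&\simeq\int\ell\sqrt\gamma\,e^\varphi(\cT-\cR),\label{slice}\\
\cT&=|k|^2+(\partial_\perp\nu)^2-(\tr k+\partial_\perp\varphi)^2+\tfrac12|H_\perp|^2+\tfrac12e^{4\Phi}|J_\perp|^2,\nonumber\\
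\cR&=R_\gamma-2\Delta_\gamma\varphi-|\nabla\varphi|_\gamma^2-|\nabla\nu|_\gamma^2-\tfrac12|H_\parallel|^2-\tfrac12e^{4\Phi}|J_\parallel|^2.\nonumber
\end{align}
Here $\parallel$ denotes the pullback to a leaf and $\perp$ the contraction with the normal. We will slice along $\rho$, $y$ and $z$ in turn.

From now on $\rho_0=1$, and integrals are averaged over $y$, $S^3$ and $T^4$. We use the radial coordinate $\tau=\frac12\ln f\in(-\infty,0)$, and a dot means $\partial_\tau$. Let $S=e^\chi=\sqrt{g_{yy}}$, let $e^\sigma$ be the radius of $S^3$ and let $g_T$ be the torus metric. Define
\begin{equation}
u=\nu+\chi,\quad v=\chi-\nu,\quad w=\varphi+\chi+\tfrac12\ln\det g_T,\quad b=w+2\sigma .
\end{equation}
Let $n$ be the lapse of the $\tau$ foliation, and let $e^\Omega$ be $e^\varphi$ times the area density of its leaves. In the background
\[
e^u=\frac{\sqrt f}{G_1},\quad e^w=\frac{\sqrt f}{G_5},\quad e^b=\sqrt f\rho^2,\quad v=\tau,\quad n=e^\Omega=e^{(3b-w)/2}.
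\]
With $\tanh\tau_i=\kappa_i$ one finds
\begin{gather}
\dot b=\coth(-\tau),\qquad \dot u=\coth(\tau_1-\tau),\qquad \dot w=\coth(\tau_5-\tau),\nonumber\\
\ddot b=\dot b^2-1=4e^{2b},\qquad \ddot u=\dot u^2-1=Q_1^2e^{2u},\qquad \ddot w=\dot w^2-1=Q_5^2e^{2w}.\label{bg}
\end{gather}
Two combinations will recur:
\begin{equation}
h=\dot\Omega-\dot\nu=\tfrac12(3\dot b-\dot u-\dot w+1),\qquad V=\dot h=\tfrac12(3\dot b^2-\dot u^2-\dot w^2-1).
\end{equation}
Since $1\le\dot u,\dot w<\dot b$, both $V$ and $h-1=\dot\Omega-\dot\chi$ are positive. Let $r$ be the proper distance from the bubble $\rho=1$. As $r\to0$, the functions $n$, $S$ and $e^\tau$ are comparable to $r$, while $V$ and $h-1$ are comparable to $r^2$.

\section{Initial data analysis}

In this section we show that $U\ge0$ for all $X$ with $\delta\cC=0$ if and only if \eqref{main} holds.

The form $U$ is diagonal in harmonics of $SO(4)\times U(1)\times T^4$, so we treat one real harmonic at a time. Let $m\in\mathbb Z$ be the mode number on the circle and $p$ the torus momentum. On scalars, minus the Laplacian of a $\tau$ leaf has the eigenvalue
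\[
\Lambda=\lambda e^{-2\sigma}+(2\pi m/L)^2S^{-2}+p^2,\qquad \lambda=l(l+2).
\]
In representations that contain no scalar harmonic, the auxiliary scalars introduced below are zero.

Several equations will have the form $a\dot\xi-n^2\Lambda'\xi=\text{source}$, with $a>0$ and $\Lambda'\ge0$. We always integrate these inward from infinity. The homogeneous solution does not increase inward, so rapid fall-off is preserved.

\subsection{Removing the constraint}

Let $X+A$ denote $X$ together with the change $n\to n(1+A)$. For the $\tau$ foliation the two terms of \eqref{slice} are proportional to $1/n$ and $n$, and the background value of $n^2\cT$ is $-V$. Hence
\begin{equation}
U(X+A)=U(X)+\int(\cH[X]A-VA^2)\,d\tau,\qquad \cH[X]=-n^2\delta(\cT+\cR).
\end{equation}
The quantity $\cH$ is $n^2$ times the radial component of a linearized Euler-Lagrange expression of $I$. It is therefore gauge invariant, and it is $O(r^2)$ for smooth $X$. We define the gauge invariant form
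\begin{equation}\label{hat}
\hU(X)=\max_{A\in L^2(Vd\tau)}U(X+A)=U(X)+\int\frac{\cH[X]^2}{4V}\,d\tau .
\end{equation}
Similarly let $X+s$ include the change $N\to N(1+s)$. Since $I$ is linear in $N$, we have $U(X+s)=U(X)$ whenever $\delta\cC[X]=0$. From \eqref{slice} and the symmetry of the Hessian,
\begin{equation}\label{pair}
\cH[s]=2(h\dot s-n^2\Lambda s),\qquad N\delta\cC[A]=-2\big(\partial_\tau(hA)+n^2\Lambda A\big).
\end{equation}

Given $X$ with $\delta\cC=0$, solve $\cH[X+s]=0$ for $s$. Then
\begin{equation}\label{trade}
U(X)=\hU(X+s).
\end{equation}
For $m=0$ the equation is regular in the variable $f$ at $f=0$, so $s$ is smooth. In general $h=1+O(r^2)$ and $n^2\Lambda=m^2+O(r^2)$. Thus $s=s_1r+O(r^2)$ for $|m|=1$ and $s=O(r^2)$ for $|m|\ge2$, with bounded gradient in both cases.

Conversely, suppose that $\hU(X)<0$ for some $SO(4)\times U(1)$ invariant $X$. Solve $\delta\cC[X+A]=0$ outward with $A=0$ at the bubble. By \eqref{pair} the solution is smooth in $f$, so $X+A$ is smooth. For $p\ne0$ it falls off rapidly because the homogeneous solution is Gaussian in $\rho$. For $p=0$ it does so because $\int N\delta\cC[X]=\delta I=0$. Since $U(X+A)\le\hU(X)$, \emph{a negative value of $\hU$ in this sector gives constrained data with $U<0$.}

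We also need to cut perturbations off near the bubble. Suppose that $X$ has bounded components and gradient, that $\cH[X]=O(r^2)$, and that
\begin{equation}\label{tip}
\delta(\Omega-\chi)=O(r^2).
\end{equation}
Let $\Theta$ be a smooth function equal to $0$ below $-2$ and to $1$ above $-1$. Multiply $X$ by $\Theta(\tau/T)$, doing so at the level of local potentials for $\delta H$ and $\delta J$. As $T\to\infty$ the result converges in the energy norm, because $\int\dot\Theta^2d\tau\to0$. The terms of $\cH$ with a $\tau$ derivative are $2\dot\Omega\,\partial_\tau\delta(\Omega-\chi)+O(r^2)\dot X$. So the cutoff replaces $\cH$ by $\Theta\cH+O(r^2)\dot\Theta$, which converges in $L^2(d\tau/V)$. Hence $\hU(X)$ is a limit of values of $\hU$ on smooth perturbations vanishing near the bubble.

For smooth $X$, and for $X+s$, condition \eqref{tip} is automatic if $|m|\ge2$. If $|m|=1$, the term linear in $r$ is removed by a smooth gauge transformation which translates $\mathbb R^2$ near the origin. This works because $\partial_r(\Omega-\chi)$ is a nonzero multiple of $r$ to leading order. If $m=0$, the constant term is removed by a gauge vector tangent to $S^3\times T^4$, unless $l=p=0$.

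\subsection{Momentum along the circle}

Call a perturbation \emph{even} if it has $m=0$ and is invariant under $y\to-y$. We now show that it suffices to prove $\hU\ge0$ for even perturbations.

Odd perturbations with $m=0$ are orthogonal to the even ones and obey \eqref{tip} trivially. So both for these and for $m\neq0$ we may assume that $X$ vanishes near the bubble. Apply \eqref{slice} to the leaves $y=\text{const}$. Every quantity squared in $\cT$ vanishes in the background. Let $k_{rr}$ be the unit radial component of $k$ and put
\begin{equation}\label{polar}
P=\tr k+\partial_\perp\varphi-k_{rr},\qquad\text{so that}\qquad \cT\ge-P^2-2Pk_{rr}.
\end{equation}
To first order
\begin{equation}\label{P}
SP=\partial_y\delta(\Omega-\chi)-(h-1)\beta^\tau-\operatorname{div}_{S^3\times T^4}\beta .
\end{equation}
The important point is that $P$ does not contain $A$. The gauge vector $\xi\partial_y$ adds $S^2\nabla\xi$ to $\beta$. It makes $P$ vanish if
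\begin{equation}
(h-1)\dot\xi-n^2(\lambda e^{-2\sigma}+p^2)\xi=n^2P/S .
\end{equation}
Near the bubble the source is zero, and $n^2/(h-1)$ is smooth in $f$ and positive. So $\xi$ and its $\tau$ derivatives are bounded. Cut $\xi$ off over a unit interval of $\tau$ at $r\sim r_*$, and call the gauge transformed perturbation $X_*$. It is smooth and vanishes near the bubble. Its $P$ is $O(r_*)$ and is supported in that interval.

For each $y$, let $X_*^y$ be the even perturbation with the same $\gamma,S,\varphi,\nu,H_\parallel,J_\parallel$ as $X_*$ has on that leaf. The $\cR$ term of \eqref{slice} contributes the average of $U(X_*^y)$ over $y$. Choose $A=\cH[X_*^y]/2V$ on each leaf. Near the bubble $X_*^y$ is a pure $\delta\chi$, bounded together with $\delta\dot\chi$. So $\cH[X_*^y]=O(r^2)$, and $A$ is bounded uniformly in $r_*$.

It follows that $k_{rr}=S^{-1}(\partial_yA-n^{-1}\partial_\tau(n\beta^\tau))=O(1/r_*)$ on the support of $P$. The measure in \eqref{slice} is $n^2d\tau$, so \eqref{polar} gives
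\begin{equation}\label{yred}
\hU(X)\ \ge\ U(X_*+A)\ \ge\ \big\langle\hU(X_*^y)\big\rangle_y-O(r_*^2).
\end{equation}
Letting $r_*\to0$ proves the claim. The argument changes neither $p$ nor the $SO(4)$ representation.

\subsection{Removing the string charge}

For even configurations put $\omega=\varphi+\chi$. On the eight dimensional leaf,
\begin{equation}
I\simeq\int\sqrt\gamma\Big[e^\omega\big(-R_\gamma-|\nabla\omega|^2+\tfrac12|\nabla u|^2+\tfrac12|\nabla v|^2+\tfrac12|H|^2\big)+\tfrac12e^{2u-\omega}|J|^2\Big].
\end{equation}
Define fields $\bar u$ and $\psi$ pointwise by
\begin{equation}
e^u=\frac{e^{\bar u}}{\cosh^2\theta_1-e^{2\bar u}\sinh^2\theta_1},\qquad \psi=e^{u+\bar u}\tanh\theta_1 .
\end{equation}
Then $(du/d\bar u)^2=1+Q_1^2e^{2u}$ and $d\psi=Q_1e^{2u}d\bar u$. With $j=Q_1e^\omega*d\bar u$ we get the identity
\begin{equation}\label{square}
\tfrac12e^\omega|\nabla u|^2+\tfrac12e^{2u-\omega}|J|^2=\tfrac12e^\omega|\nabla\bar u|^2+\tfrac12e^{2u-\omega}|J-j|^2+J\cdot*d\psi .
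\end{equation}
The last term is a total derivative because $dJ=0$. In the background $\bar u=\tau$ and $j=J$, and $(\gamma,\omega,\bar u,v,H)$ is the bubble with $\theta_1=0$ and the same $\theta_5$. We mark quantities of that bubble by a subscript 5. Thus
\begin{equation}\label{U5}
U(X)=U_5(\bar X)+\tfrac12\int\sqrt\gamma\,e^{2u-\omega}|\delta J-\delta j|^2,\qquad \hU(X)\ge\hU_5(\bar X),
\end{equation}
where $\bar X$ has $\delta\bar u=\delta u/\dot u$ and no seven-form. Since $\dot u=1+O(f)$ is smooth in $f$, $\bar X$ is smooth exactly when $X$ is. The identity holds first for perturbations vanishing near the bubble. It extends to all even ones by continuity in the energy norm.

If $p\ne0$, let $z$ be the coordinate along $p$, and slice the $\theta_1=0$ geometry along $z$. This foliation is smooth everywhere. With $\zeta=\delta\ln\ell$, the analogue of \eqref{P} is
\begin{equation}\label{Pz}
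P=\partial_z(\delta\Omega-\zeta)-\dot\Omega\beta^\tau-\operatorname{div}_{S^3}\beta .
\end{equation}
The gauge vector $\xi\partial_z$ removes it if $\dot\Omega\dot\xi-n^2\lambda e^{-2\sigma}\xi=n^2P$. This equation is regular at $f=0$, so no cutoff is needed. In this gauge $\cT\ge0$ for every $A$, and as before
\begin{equation}\label{zred}
\hU_5(\bar X)\ge\big\langle\hU_5(\bar X^z)\big\rangle_z ,
\end{equation}
where each $\bar X^z$ is even and has $p=0$.

\subsection{Non-spherical modes}

We now prove $\hU_5\ge0$ for even perturbations in a non-trivial representation of $SO(4)$. By \eqref{zred} we may take $p=0$. By section 3.1 we may take the perturbation to vanish near the bubble.

Reduce on $T^4$ in the standard way \cite{MS}, and let $\gamma_E$ be $e^w$ times the four dimensional base metric. The torus moduli, and the components of $H$ with two or more torus legs, contribute squares. Dropping them leaves, to second order,
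\begin{equation}
\int\sqrt{\gamma_E}\Big[-R_E+\tfrac12\big(|\nabla\bar u|^2+|\nabla v|^2+|\nabla w|^2+e^{2w}|\hat H|^2\big)+\tfrac12e^w\sum_a\big(|F^a|^2+|F_a|^2\big)\Big].
\end{equation}
Here $F^a$ and $F_a$ are the KK and winding field strengths, and $d\hat H=-F_a\wedge F^a$.

Complete the square as in \eqref{square}, with $(w,\hat H,\theta_5)$ in place of $(u,J,\theta_1)$ and with $\omega=0$. This replaces $w$ by a free scalar $\bar w$. The last term of \eqref{square} now integrates to $\pm\int\tanh\theta_5\sqrt f\,e^wF_a\wedge F^a$. It is dominated by the Maxwell terms, since $\tanh\theta_5\sqrt f<1$.

In the background $\bar u=v=\bar w=\tau$, so differences of these scalars also contribute squares. Keep only their mean $\hat\chi$, and set $\hat S=e^{\hat\chi}$ and $\hat g=\gamma_E/\hat S$. What remains is
\[
I_0=-\int\sqrt{\hat g}\,\hat S\hat R,\qquad\text{with background}\quad \hat g=\frac{d\rho^2}f+\rho^2d\Omega_3^2,\quad \hat S=\sqrt f .
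\]
Hence $\hU_5\ge\hU_0$. This is a problem about Schwarzschild initial data, of the type solved in \cite{Mon,IK}. We give the calculation in the form needed here.

A tensor harmonic of amplitude $q(\rho)$ behaves as a massless scalar \cite{IK}. It contributes a positive multiple of $\int(f\rho^3q'^2+l(l+2)\rho q^2)d\rho$, where a prime is $\partial_\rho$. For the other harmonics an algebraic gauge transformation leads to the quasi-spherical form \cite{Bar}
\[
\hat g=\ell^2d\rho^2+\rho^2|d\theta+\beta\,d\rho|^2,\qquad \ell=(1+A)/\sqrt f,\qquad \hat S=\sqrt f(1+\alpha).
\]
With $\nabla$ taken on the unit sphere we have $\ell k=\rho^{-1}\mathbf 1-\operatorname{sym}\nabla\beta$, and
\[
I_0\simeq\int\Big[-6\rho\hat S\ell-2\rho\nabla\hat S\cdot\nabla\ell+\rho^3\hat S\ell\big(|k|^2-(\tr k)^2\big)-2\rho^3\tr k\,(\partial_\rho-\beta\cdot\nabla)\hat S\Big]d\rho .
\]
A vector harmonic contributes $\int f\rho^3|\operatorname{sym}\nabla\beta|^2d\rho\ge0$.

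For a scalar harmonic put $Z=A+\frac13\rho\nabla\cdot\beta$ and $D=\lambda+3-6f$. The traceless part of $\operatorname{sym}\nabla\beta$ has mean square $6(1-3/\lambda)(Z-A)^2/\rho^2$. Expanding, we get
\begin{align}
U_0=\int\rho\Big\{&6f\Big(1-\frac3\lambda\Big)(Z-A)^2-6fZ^2-6(1-f)AZ\nonumber\\
&-2\alpha\big[3f\rho Z'+3(1+2f)Z+DA\big]\Big\}d\rho .
\end{align}
To bound $\hU_0$ from below we may choose any $A$ at fixed $Z-A$. We choose it so that the square bracket vanishes, integrating outward. Then $Z$ vanishes near the bubble and is $O(\rho^{-2-\lambda/3})$ at infinity, so no boundary terms arise. We also have $(f\rho^2Z^2)'=-\rho(4fZ^2+\frac23DAZ)$, and therefore
\begin{equation}
U_0=(\lambda-3)\int\rho\Big[\frac{6f}\lambda(Z-A)^2+AZ\Big]d\rho .
\end{equation}
This is zero for $l=1$. For $l\ge2$ set $Y=f\rho^2Z$, so that $D(Z-A)=\lambda Z+3Y'/\rho$. Eliminating $A$ and integrating the $YY'$ terms by parts gives
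\begin{equation}
U_0=54(\lambda-3)\int\Big[\frac{fY'^2}{\lambda\rho D^2}+\frac{(\lambda-5+2f)Y^2}{\rho^3D^3}\Big]d\rho\ \ge0,
\end{equation}
since $\lambda\ge8$. Non-spherical perturbations therefore never have negative energy, whatever the charges and the torus.

\subsection{Homogeneous spherical modes}

Next take even, $SO(4)$ invariant perturbations with $p=0$ of the bubble with both charges. The components $\delta g_{\tau a}$ are pure gauge. The forms $\delta H$ and $\delta J$ have a $d\tau$ leg and add squares independent of $A$, which we omit. With $\eta=e^\Omega/n$ we have
\begin{align}
I=\int\Big\{&\eta\Big[\tfrac12(-3\dot b^2+\dot u^2+\dot v^2+\dot w^2)+\tfrac14\tr(g_T^{-1}\dot g_T)^2\Big]\nonumber\\
&-\frac1\eta\Big[6e^{2b}-\tfrac12Q_1^2e^{2u}-\tfrac12Q_5^2e^{2w}\Big]\Big\}d\tau-2e^\ve ,\label{toda}
\end{align}
up to a term at infinity which is not varied. Here $\ve$ is the change of $\Omega-\chi=\frac12(3b-u-v-w)$ at the bubble.

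The last term arises as follows. The density $N\cC$ exceeds the integrand of \eqref{toda} by $2\partial_\tau[\eta(\dot\Omega-\dot\nu)]$. At the bubble $\dot\Omega-\dot\nu=1$, and smoothness fixes $S/n$, so that $\eta=e^\ve$ there. With this term included, the bubble is a stationary point of \eqref{toda} for arbitrary boundary values at $\tau=-\infty$. We may therefore expand in any variables.

Put $\eta=1+E$ and
\[
(\delta b,\delta u,\delta v,\delta w)=(\dot b\,x_0,\ \dot u\,x_1,\ x_2,\ \dot w\,x_3),\qquad (g_0,g_1,g_2,g_3)=(-3\dot b^2,\ \dot u^2,\ 1,\ \dot w^2).
\]
Then $\sum g_I=-2V$ and $2\ve=(3x_0-x_1-x_2-x_3)|_{\tau=-\infty}$. By \eqref{bg},
\[
\delta\dot u^2+2\ddot u\,\delta u^2=\dot u^2\dot x_1^2+\partial_\tau(\dot u\ddot u\,x_1^2),
\]
and likewise for $b$ and $w$. The total derivatives vanish at both ends, so
\begin{equation}\label{Utoda}
U=\frac12\int\sum_{I=0}^3g_I(\dot x_I+E)^2d\tau+\frac14\int\tr(\delta\dot g_T)^2d\tau-\ve^2 .
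\end{equation}
Maximizing over $A$ is the same as maximizing over $E$. For a bounded function $a(\tau)$, take $E=a/\dot b^2-\dot x_0$ and use $\frac12g_iq^2\ge aq-a^2/2g_i$ for $i=1,2,3$. This gives
\begin{equation}\label{dual}
\max_E\frac12\int\sum_Ig_I(\dot x_I+E)^2d\tau\ge\int\Big[a\sum_{i=1}^3(\dot x_i-\dot x_0)-\frac{a^2}2\Big(\sum_{i=1}^3\frac1{g_i}-\frac3{\dot b^2}\Big)\Big]d\tau .
\end{equation}
From \eqref{bg}, the integrals of $1-\dot b^{-2}$, $1-\dot u^{-2}$ and $1-\dot w^{-2}$ are $1$, $1-\kappa_1$ and $1-\kappa_5$. For constant $a$ the right side is thus $2a\ve-\frac12a^2(1+\kappa_1+\kappa_5)$. The best $a$ yields
\begin{equation}\label{sharp}
\hU\ \ge\ \frac{1-\kappa_1-\kappa_5}{1+\kappa_1+\kappa_5}\,\ve^2 .
\end{equation}

This bound is sharp. Take $\delta g_T=0$, $x_0=0$ and $\dot x_i=a(1/g_i-1/\dot b^2)$ with $x_i=0$ at $\tau=0$. The maximizing $E=\sum g_I\dot x_I/2V$ is then $a/\dot b^2$, and equality holds with $\ve\neq0$. These $x_i$ are smooth in $f$ and are $O(\tau)$ at infinity. Cutting them off at large $\rho$ changes $\hU$ arbitrarily little. So $\hU\ge0$ in this sector exactly when $\kappa_1+\kappa_5\le1$.

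\subsection{Spherical modes with momentum on the torus}

It remains to treat even, $SO(4)$ invariant perturbations with $p\ne0$. We start from \eqref{U5} in the gauge where \eqref{Pz} vanishes. A smooth radial gauge transformation sets $\beta^\tau=0$ without affecting $P$, and then $\zeta=\delta\Omega$.

The $\cR$ term of the $z$ slicing is given by \eqref{Utoda} with $\theta_1=0$. The $\cT$ term contains $p^2(\delta\nu^2+\delta\chi^2+3\delta\sigma^2)$. The three-form and the metric components along the other three torus directions only add squares. Hence
\begin{equation}\label{UN}
\hU(X)\ge\hU_5(\bar X)\ge\cU+p^2\cN,
\end{equation}
where now $(g_I)=(-3\dot b^2,1,1,\dot w^2)$ and
\begin{align}
\cU&=\max_E\frac12\int\sum_Ig_I(\dot x_I+E)^2d\tau+\int\dot\zeta^2d\tau-\ve^2,&\zeta&=\tfrac12(3\dot bx_0-\dot wx_3),\nonumber\\
\cN&=\int n^2\big(\tfrac12x_1^2+\tfrac12x_2^2+3\,\delta\sigma^2\big)d\tau,&\delta\sigma&=\tfrac12(\dot bx_0-\dot wx_3).
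\end{align}
The $x_I$ are arbitrary smooth functions of $f$ with rapid fall-off. The second inequality in \eqref{UN} is an equality when the additional components vanish. We define
\begin{equation}\label{pc}
p_c=\min\{p\ge0:\ \cU+p^2\cN\ge0\ \text{for all }x_I\}.
\end{equation}
This number does not depend on $\theta_1$. By \eqref{UN}, $\hU\ge0$ in this sector if $|p|\ge p_c$.

Now let $0<|p|<p_c$, and pick $x_I$ with $\cU+p^2\cN<0$. We must show that the square dropped in \eqref{U5} can be made to vanish. Minimize over compactly supported changes $q$ of $x_1$. The part of $\cU+p^2\cN$ quadratic in $q$ is
\[
\int\Big[\Big(\frac12+\frac1{4V_5}\Big)\dot q^2+\frac12p^2n^2q^2\Big]d\tau .
\]
This is a squared norm, and the linear part is bounded in it by the Cauchy-Schwarz inequality. So a minimizer exists in the completion. With its maximizing $E$, it obeys
\begin{equation}
\partial_\tau(\dot x_1+E)=p^2n^2x_1 .
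\end{equation}
This is the linearization of $d(e^\omega*d\bar u)=0$, that is, $d\,\delta j=0$. We may therefore choose $\delta J=\delta j$.

A further change $A$ of the lapse now changes $U_5$ by $-\int V_5A^2$ and the square by $\frac12\int Q_1^2e^{2u}A^2$. The sum is $-\int VA^2\le0$. So for this perturbation $\hU=\cU+p^2\cN<0$.

Finally we make the perturbation smooth. Since $p\ne0$, we can write $\delta J=d(\Psi\vol(S^3\times T^3))$, with finite norm $\int e^{2u}(p^2\Psi^2+\dot\Psi^2/n^2)d\tau$. Both $q$ and $\Psi$ can be approximated in their norms by smooth compactly supported functions. The form $\hU$ is continuous under this approximation, by \eqref{U5} and $V\le V_5\le3V$. So $\hU$ is negative on a smooth perturbation.

Together with sections 3.1--3.5, this proves that $U\ge0$ on constrained data precisely when \eqref{main} holds.

\subsection{Values of $p_c$}

We now derive \eqref{bounds}. Write $\kappa=\kappa_5$, so that $\cosh^2\theta_5=(1+\kappa)/2\kappa$. We use the variable $\mu=1/\dot b\in(0,1)$, with the bubble at $\mu=1$, and a prime now means $\partial_\mu$. Then
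\[
|d\tau|=\frac{d\mu}{1-\mu^2},\qquad n^2=\frac{(\kappa+\mu)(1-\mu^2)}{8\kappa\mu^3},\qquad \vartheta\equiv\frac1{\dot w}-\mu=\frac{\kappa(1-\mu^2)}{1+\kappa\mu}.
\]

\noindent\emph{Upper bound.} In \eqref{dual} replace $a$ by $\ve a(\mu)$ with $a(1)=1$. Use also $\dot\zeta^2\ge2\ve c\dot\zeta-\ve^2c^2$, where
\[
2c'=a'(3\mu-1/\dot w),\qquad c(1)=0 .
\]
After integration by parts, the terms linear in the $x_I$ become $2\ve^2-\ve\int\dot a\,(x_1+x_2-3\vartheta\,\delta\sigma)d\tau$. Completing squares with $p^2\cN$ gives $\cU+p^2\cN\ge\ve^2\mathcal D$, where
\begin{equation}
\mathcal D=-\frac\kappa2+\int_0^1\Big[(1-a^2)M_1-\frac{c^2}{1-\mu^2}-\frac{8\kappa}{p^2}\,\frac{\mu^3(1+\frac34\vartheta^2)}{\kappa+\mu}\,a'^2\Big]d\mu .
\end{equation}
Here $M_1=\frac32-\frac{1-\kappa^2}{2(1+\kappa\mu)^2}\ge1+\frac{\kappa^2}2$, and we have used $\int_0^1M_1d\mu=1+\frac\kappa2$.

Since $\vartheta\le1-\mu$ and $\vartheta\le\kappa(1-\mu^2)$, we have $\mu(1+\frac34\vartheta^2)/(\kappa+\mu)\le1/(1+\kappa)$. Choose $a=1-\kappa(1-\mu)$. Then $|c|\le\frac\kappa2(1-\mu^2)$, because $\mu\le1/\dot w\le1$. For $p=2/\cosh^2\theta_5$ we get
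\[
\mathcal D\ge-\frac\kappa2+\Big(1+\frac{\kappa^2}2\Big)\Big(\kappa-\frac{\kappa^2}3\Big)-\frac{\kappa^2}6-\frac{\kappa(1+\kappa)}6=\frac\kappa6(1-\kappa)(2-2\kappa+\kappa^2)\ge0 .
\]
Hence $p_c\cosh^2\theta_5\le2$.

\medskip
\noindent\emph{Lower bound.} Take $x_0=x_3=0$ and $x_1=x_2=x(\mu)$. Then
\[
\cU=\int_0^1x'^2\Big[1-\mu^2\Big(1-\frac1{M_2}\Big)\Big]d\mu-x(1)^2,\qquad \cN=\int_0^1\frac{(\kappa+\mu)x^2}{8\kappa\mu^3}d\mu,
\]
where $M_2=\frac32-\frac{(1-\kappa^2)\mu^2}{2(\mu+\kappa)^2}\ge\frac{1+2\kappa}{1+\kappa}$. The function $x=\mu^{1+s}$ with $s>0$ can be cut off near $\mu=0$ at arbitrarily small cost. It gives
\[
-\cU\ge\frac{\kappa}{3(1+2\kappa)}-\frac{s^2}{1+2s},\qquad \cN=\frac1{8\kappa}\Big(\frac\kappa{2s}+\frac1{1+2s}\Big).
\]
With $s=\kappa/4$ we have $\cN\le3/8\kappa$, and so
\[
p_c^2\cosh^4\theta_5\ge\frac23(1+\kappa)^2\Big[\frac1{3(1+2\kappa)}-\frac\kappa{16+8\kappa}\Big]\ge\frac23\Big(\frac13-\frac16\Big)=\frac19 .
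\]

\noindent\emph{Large $\theta_5$.} As $\kappa\to0$, take $s=\kappa^{3/4}$ in the lower bound. Since $(1-1/M_2)/\kappa\to1/\mu$, Fatou's lemma gives $-\cU\ge\kappa/2-o(\kappa)$, while $8\kappa\cN\to1$. Thus $p_c\ge2\kappa(1-o(1))$.

In the upper bound take $a=1+\frac\kappa2\ln\frac{\mu+\kappa}{1+\kappa}$, for which $|c|\le\kappa(1-\mu)$. At fixed $p/\kappa$ we get $\mathcal D=\kappa/2-2\kappa^3/p^2+o(\kappa)$. This is positive for small $\kappa$ whenever $p/\kappa>2$. Hence $p_c/2\kappa\to1$, which completes \eqref{bounds}.

\section{Physical interpretation of the energy conditions}

In this section we show that the sign of $U$ decides the linear dynamics. This finishes the proof of the theorem.

\subsection{F/NS5}

\noindent\emph{The stable range.} Assume \eqref{main}. A change of time slicing by $\xi$ changes $\tr K-2\Phi_\perp$ by a multiple of $\nabla\cdot(N^2e^{-2\Phi}\nabla\xi)$. So $\tr K-2\Phi_\perp$ can be set to zero by a smooth $\xi=O(\rho^{-2})$. Let $\bar K$ be the extrinsic curvature in this gauge. Cutting $\xi$ off at a large radius leaves $\cE$ unchanged and keeps the data in the class where $U\ge0$. Removing the cutoff gives
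\begin{equation}\label{pos}
\cE\ge\int N\sqrt g\,e^{-2\Phi}|\bar K|^2\ge0 .
\end{equation}
On a growing mode the Hermitian extension of $\cE$ is both constant and proportional to $e^{2t\operatorname{Re}\Gamma}$, so it vanishes. By \eqref{pos}, $K$ and $\Phi_\perp$ vanish in this gauge. Then $\Gamma(\delta g,\delta\Phi)$ is the Lie derivative of $(g,\Phi)$ along the shift, and we can gauge it away. Now \eqref{energy} reduces to a positive integral of $|\delta H|^2$ and $|\delta J|^2$, so these vanish too. The Cauchy data are pure gauge, and hence so is the mode.

\medskip
\noindent\emph{The RR fields.} We use the democratic formulation \cite{dem}, in which the sum of the RR field strengths is self-dual and is annihilated by $d-H_{(10)}\wedge$. Let $F$ be its pullback to $\Sigma$, a sum of odd forms, and put $d_H=d-H\wedge$.

Let $\langle F,C\rangle$ be the top degree part of $F^{\rm t}\wedge C$, where ${\rm t}$ reverses the order of the differentials. In nine dimensions this pairing is symmetric. Exterior multiplication by a one-form is symmetric with respect to it, and multiplication by $H$ is antisymmetric. For even $C$ it follows that $2\langle d_HC,C\rangle$ is exact, being the top degree part of $d(C^{\rm t}\wedge C)$.

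Self-duality makes the time components equal to $N\!\star\!F$, where $\langle F,\star F\rangle=|F|^2\vol$. The field equations on \eqref{bubble} become
\begin{equation}
d_HF=0,\qquad \partial_tF=d_HC,\qquad C=N\!\star\!F+\psi\,dy\wedge F .
\end{equation}
So $\cE_{RR}=\frac12\int\langle F,C\rangle$ is conserved. The one-form $\psi\,dy$ is smooth at the bubble and has norm $N\sqrt f\tanh\theta_1$. Therefore
\begin{equation}
\cE_{RR}\ge\tfrac12(1-\tanh\theta_1)\int N\sqrt g\,|F|^2 ,
\end{equation}
and the RR sector has no growing mode for any values of the parameters.

\medskip
\noindent\emph{The unstable range.} Suppose that \eqref{main} fails. We use a virial argument in the spirit of \cite{PW}. The negative energy data of section 3 are invariant under $SO(4)\times U(1)$. They are also invariant under the combination of $y\to-y$, a reflection of $S^3$ and $B\to-B$. These symmetries are preserved in time, and in this sector $\delta B$ has one leg along $y$ and none along $S^3$.

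The background is also invariant under $(t,y)\to(-t,-y)$. This splits the data into $X_+=(\delta g,\delta\Phi,\delta J)$ and the conjugate variables $X_-=(K,\Phi_\perp,\delta B)$. The two parts obey the constraints separately, and
\[
\cE=U(X_+)+\cK(X_-),\qquad \cK=\int N\sqrt g\,e^{-2\Phi}\big(|\bar K|^2+\tfrac12|\delta H|^2\big)\ge0,
\]
with $\cK$ written in the gauge of \eqref{pos}. Let $\cW(X_-,X_+)$ be the symplectic pairing, which is gauge invariant. For any constrained data $X'_\pm$, Hamilton's equations read
\[
\cW(X'_-,\partial_tX_+)=2\cK(X'_-,X_-),\qquad \cW(\partial_tX_-,X'_+)=-2U(X_+,X'_+).
\]

Start from $X_-(0)=0$ and the data of section 3 with $\cE=U(X_+(0))<0$. Then $W(t)=\cW(X_-,X_+)$ obeys $W(0)=0$ and $dW/dt=4\cK-2\cE$. The initial $\delta J$ has a compactly supported potential, so the Cauchy-Schwarz inequality gives $|\cW(X_-,X_+(0))|\le2Y_0\sqrt\cK$ for some constant $Y_0>0$. Put $Y(t)=Y_0+\int_0^t\sqrt\cK\,dt'$. Integrating the first of Hamilton's equations gives $W\le2Y\,dY/dt$. Therefore
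\begin{equation}
\frac d{dt}\frac W{Y^2}=\frac{4\cK-2\cE}{Y^2}-\frac{2W\sqrt\cK}{Y^3}\ge-\frac{2\cE}{Y^2}>0 .
\end{equation}
For $t\ge1$ we thus have $W\ge2\Gamma_0Y^2$ with some $\Gamma_0>0$, and so $dY/dt\ge\Gamma_0Y$. Hence $W$ grows at least as fast as $e^{2\Gamma_0t}$.

\subsection{D1/D5}

The D1/D5 bubble is the S-dual of \eqref{bubble}. S-duality is a symmetry of the classical equations and leaves the Einstein metric fixed. It maps smooth, rapidly decreasing linearized solutions one-to-one onto one another, with the same time dependence and momenta. The theorem therefore holds for D1/D5 with the same $p_c$.

We can now return to tachyon condensation. Let $L_T=2\pi/p_{\min}$, which for a rectangular torus is its longest side at infinity. The second condition in \eqref{main} reads
\begin{equation}\label{LT}
L_T\le\frac{L\cosh\theta_5}{C_*\cosh\theta_1},\qquad C_*=p_c\,\rho_0\cosh^2\theta_5\in[\tfrac13,2].
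\end{equation}
When both angles are large, as in the D1/D5 discussion of \cite{LRWW}, the first condition holds automatically. The right side of \eqref{LT} is then $L\sqrt{Q_5/Q_1}\,(1+o(1))$. This must be added to the requirements in \cite{LRWW} for the transition to end on a stable static bubble. It is most restrictive for $Q_1\gg Q_5$, where the torus has to be much shorter than the KK circle.

\section{Special cases}

\subsection{Two-charge F-string}

In the six dimensional theory obtained by reduction on $T^4$ only $p=0$ occurs. Our proof then shows that $\kappa_1+\kappa_5\le1$ alone is necessary and sufficient, with all bosonic fields of the maximal supergravity included. This is the sign condition on $d^2M/d\rho_0^2$ found in \cite{LRWW}. For $\theta_1=\theta_5=\theta$ it becomes $\sinh^2\theta\ge\frac12$, which selects Horowitz's small bubble and confirms his expectation at the linear level.

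In ten dimensions, \eqref{LT} shows that this bubble is stable for $L_T\le L/2$ and unstable for $L_T>3L$. The critical ratio $L_T/L$ tends to one near extremality.

\subsection{Global AdS$_3$}

Let $\rho_0\to0$ with $Q_1$, $Q_5$ and the torus held fixed. The interior of the bubble approaches global AdS$_3\times S^3\times T^4$. In this limit $\kappa_i\to0$ and $p_c\simeq2\rho_0/Q_5\to0$, so \eqref{main} eventually holds for any given torus. This agrees with the supersymmetry of the limiting solution. For every $\rho_0>0$, however, we have $p_c>0$. A bubble whose fivebranes extend along $\mathbb R^4$ is therefore always unstable to long waves.

\section{Discussion}

We have found necessary and sufficient conditions for the linear stability of the static F/NS5 and D1/D5 bubbles in type IIB supergravity. There are two thresholds. One is the turning point between the small and the large bubbles. The other is set by the torus, and \eqref{U5} explains it. The strings can redistribute themselves along the fivebranes, and this removes their stabilizing contribution to the energy. The same mechanism operates for smeared black branes \cite{RW}. Under double Wick rotation the problem \eqref{pc} corresponds to the Gregory-Laflamme threshold of the black fivebrane, which was studied numerically in \cite{GL,HKL}. We have not used that correspondence.

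The result has the following limits.
\begin{itemize}
\item It is classical and linear. We prove positivity of the energy and absence of growing modes, but not decay or nonlinear stability. The mass is unbounded below on the full space of initial data \cite{Hor,LRWW}, so even the stable bubbles are expected to decay by tunnelling.
\item We have not found $p_c$ in closed form at finite $\theta_5$, nor the endpoint of the torus instability. A bubble with the string charge concentrated on part of the torus is a natural candidate.
\end{itemize}

\end{document}
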